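\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
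\allowdisplaybreaks[1]

\title[Blow-up under arbitrary boundary damping]{Finite-Time Blow-Up for Focusing Wave Equations with Boundary Damping of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B44; Secondary 35L71, 35L20, 35B45.}
\keywords{nonlinear boundary damping; interior source; finite-time blow-up; potential well; a priori bounds}

\begin{document}
\begin{abstract}
We study the equation $u_{tt}-\Delta u=|u|^{p-2}u$ in a bounded domain of $\R^n$, with a nonlinear velocity feedback on part of the boundary. For the feedback $|u_t|^{m-2}u_t$, solutions with negative energy, or more generally with data in the unstable set, were known to blow up when $m<1+p/2$. Larger exponents had been treated only on long intervals, and Fiscella and Vitillaro conjectured that the one-dimensional phenomenon persists for $n\geq2$. We prove blow-up in the whole unstable set for every $m>1$, in every dimension and for domains of any size. No growth condition on the feedback is needed. In an explicit range of $p$ monotonicity is not needed either, and all global solutions are bounded. The main step is an inequality that involves no boundary condition: on a $C^1$ domain, a time average of the indefinite energy of a solution controls the same average of its full energy norm, up to an additive constant. The inequality can fail on domains with a corner.
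\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the competition between a source acting in a domain and a dissipation acting on its boundary. Let $\Omega\subset\R^n$, $n\geq1$, be a bounded domain of class $C^1$ with outer normal $\nu$, and let $\partial\Omega=\Gamma_0\cup\Gamma_1$ be a measurable partition. For $p>2$, consider
\begin{equation}\label{eq:P}
\begin{cases}
u_{tt}-\Delta u=|u|^{p-2}u,&x\in\Omega,\quad t>0,\\
u=0,&x\in\Gamma_0,\quad t>0,\\
\partial_\nu u=-Q(t,x,u_t),&x\in\Gamma_1,\quad t>0,\\
u(0)=u_0,\quad u_t(0)=u_1,&x\in\Omega,
\end{cases}
\end{equation}
where $Q(t,x,s)s\geq0$. The model feedback is
\begin{equation}\label{eq:model}
Q=\alpha(x)\bigl(|s|^{m-2}s+\beta|s|^{\mu-2}s\bigr),\quad
1<\mu\leq m,\quad \beta\geq0,\quad 0\leq\alpha\in L^\infty(\Gamma_1).
\end{equation}
For this feedback, local existence and uniqueness in the energy space are known when
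\begin{equation}\label{eq:lwp}
2<p<\infty\quad\text{if }n\leq2,\qquad
2<p\leq\frac{2(n-1)}{n-2}\quad\text{if }n\geq3.
\end{equation}

Without damping, solutions of negative energy blow up by the concavity method of Levine \cite{Levine}. Payne and Sattinger \cite{PS} extended this to the unstable set below the depth of the potential well. For the interior damping $|u_t|^{m-2}u_t$, Georgiev and Todorova \cite{GT} showed that blow-up is possible exactly when $m<p$, and Levine and Serrin \cite{LS} placed the nonexistence argument in an abstract setting. Boundary feedbacks of the type in \eqref{eq:P} come from stabilization theory; see Lasiecka and Tataru \cite{LT}.

By finite speed of propagation, no boundary feedback can prevent the blow-up of suitably localized large data. The question is whether a strong feedback can keep some solution in the unstable set alive for all time. Vitillaro \cite{V02} developed the potential well theory for \eqref{eq:P}--\eqref{eq:model} and proved that this cannot happen if
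\[
m<\frac{2(n+1)p-4(n-1)}{n(p-2)+4}.
\]
Bociu and Lasiecka \cite{BL} reached the larger range
\begin{equation}\label{eq:old}
m<1+\frac p2
\end{equation}
for negative energy, in a model that also contains interior damping. Fiscella and Vitillaro \cite{FV} then proved blow-up in the whole unstable set under \eqref{eq:old}.

For $n=1$, Feng, Li, and Zhi \cite{FLZ} showed that negative energy forces blow-up also when $m\geq1+p/2$, provided that the interval is sufficiently long. Liu, Sun, and Li \cite{LSL} extended their results to certain data of nonnegative energy. Fiscella and Vitillaro \cite[Section~1]{FV} conjectured that the same phenomenon occurs in higher dimensions, and observed that the argument of \cite{FLZ} does not carry over. Condition \eqref{eq:old} reappears for dynamical boundary conditions in \cite[Section~1.4]{V21}, where long intervals are still the only case listed in which it has been removed. We know of no later improvement.

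There are two obstacles to going beyond \eqref{eq:old}.
\begin{enumerate}
\item The multiplier $u$ produces the boundary term $\int_{\Gamma_1}Q(t,x,u_t)u\dd S$. The known proofs estimate it through the trace of $u$ in $L^m$. The quantity $\|\nabla u\|_2^2+\|u\|_p^p$ controls the boundary integral of $|u|^m$ linearly only up to $m=1+p/2$, and for large $m$ and $n\geq3$ that integral can be infinite.
\item Cutting the multiplier off near the boundary removes this term. It also discards the boundary layer, which might carry all of the negative energy.
\end{enumerate}

We deal with them in three steps.
\begin{enumerate}
\item We use a multiplier $X\cdot\nabla u$ in which $X$ is almost normal and vanishes linearly at the boundary. In a half-space, $X=x_ne_n$ gives formally
\[
-\frac{\mathrm d}{\mathrm dt}\int x_nu_t\,\partial_nu\dd x
=-E(t)+\int\bigl(u_t^2+|\partial_nu|^2\bigr)\dd x,
\]
where $E$ is the energy. No boundary term appears, and the tangential gradient and the source enter only through $E$. Multipliers of this Rellich--Pohozaev type are classical in boundary stabilization, with fields that do not vanish at the boundary. Versions with weights degenerating on a light cone are used in the study of blow-up rates; see, for example, \cite{Hamza}.
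\item We use a second multiplier $u-Su$, where $Su$ is a copy of $u$ compressed toward the boundary. It vanishes on $\partial\Omega$ and controls the full energy norm. Its only large error of top order is a normal derivative, which the first multiplier absorbs. Hence the energy of a global solution is bounded below, and its total dissipation is finite.
\item To reach the exact threshold, we test with the shifted displacement $u(t)-u(t_0)+v_0$ and estimate it by the time integral of the velocity. This multiplier is due to Liao and Zhang \cite{LZ}, who used it for interior $p$-Laplacian damping. Here $t_0$ is a late time, and monotonicity bounds the average of the boundary term by the dissipation remaining after $t_0$.
\end{enumerate}

The first two steps give a coercivity inequality that holds with no boundary condition (Theorem~\ref{thm:coercive}). The third gives global nonexistence in the unstable set for monotone feedbacks of any growth (Theorem~\ref{thm:monotone}). In particular, \eqref{eq:old} can be dropped, which proves the conjecture of \cite{FV} with no restriction on the size of the domain (Corollary~\ref{cor:model}). Under \eqref{eq:lwp}, with $p\leq6$ if $n=2$, we also treat nonmonotone and time-dependent feedbacks (Theorem~\ref{thm:uniform}) and prove that global solutions are bounded (Theorem~\ref{thm:global}). Bounds of the latter kind were obtained by Cazenave \cite{Caz} without damping and by Perrin \cite{Perrin} with linear interior damping.

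Section~\ref{sec2} contains the definitions and the statements. The proofs are in Section~\ref{sec3}, which ends with examples on sharpness. The appendix justifies the multiplier identities and constructs a collar of the boundary.

\section{Preliminaries and main results}\label{sec2}

\subsection{Solutions and local theory}
The norm of $L^\ell(\Omega)$ is $\|\cdot\|_\ell$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$. Throughout,
\[
f(s)=|s|^{p-2}s,\qquad q=\frac{2p}{p-2},\qquad s_+=\max\{s,0\}.
\]
To a function $u(t,x)$ we associate
\[
e=\frac12u_t^2+\frac12|\nabla u|^2-\frac1p|u|^p,\qquad
E(t)=\int_\Omega e\dd x,\qquad
\cE(t)=\|u_t\|_2^2+\|\nabla u\|_2^2+\|u\|_p^p.
\]
Our first notion of solution ignores the boundary.

\begin{definition}[Interior solution]\label{def:interior}
Let $I$ be a bounded open interval. An interior solution on $I$ is a function $u\in L^\infty(I;H^1(\Omega)\cap L^p(\Omega))$ such that $u_t\in L^\infty(I;L^2(\Omega))$, $u_{tt}-\Delta u=f(u)$ in $\mathcal D'(I\times\Omega)$, and
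\begin{equation}\label{eq:reg}
f(u)\in L^1_{\loc}(I;L^2_{\loc}(\Omega)).
\end{equation}
\end{definition}

Under \eqref{eq:lwp}, condition \eqref{eq:reg} is automatic because $H^1(\Omega)\subset L^{2p-2}(\Omega)$. For larger $p$ it is an interior regularity hypothesis, satisfied for instance by locally bounded solutions.

\begin{assumption}[Dissipative feedback]\label{ass:Q}
The function $Q(t,x,s)$ is measurable in $(t,x)\in(0,\infty)\times\Gamma_1$, continuous in $s\in\R$, and satisfies $Q(t,x,s)s\geq0$. There are functions $\omega_\varepsilon\in L^1(\Gamma_1)$, $0<\varepsilon\leq1$, such that
\[
|Q(t,x,s)|\leq\omega_\varepsilon(x)\quad\text{for }|s|\leq\varepsilon,
\qquad \lim_{\varepsilon\to0}\|\omega_\varepsilon\|_{L^1(\Gamma_1)}=0.
\]
\end{assumption}

This covers \eqref{eq:model}, and more generally $Q=\alpha(x)g(s)$ with $0\leq\alpha\in L^1(\Gamma_1)$ and any continuous $g$ such that $g(s)s\geq0$. We call $Q$ \emph{monotone} if it is independent of $t$ and nondecreasing in $s$. We fix a measurable set $\Gamma_*\subset\Gamma_1$ outside which $Q$ vanishes. For \eqref{eq:model} we take $\Gamma_*=\{\alpha>0\}$. Let
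\[
V=\{w\in H^1(\Omega)\cap L^p(\Omega):w=0\text{ on }\Gamma_0\},\qquad
\|w\|_V=\|\nabla w\|_2+\|w\|_p.
\]

\begin{definition}[Weak solution]\label{def:weak}
Let $0<T\leq\infty$. A weak solution of \eqref{eq:P} on $[0,T)$ is a function $u\in C([0,T);V)\cap C^1([0,T);L^2(\Omega))$ that takes the initial data, satisfies \eqref{eq:reg} with $I=(0,T)$, and has the following properties for all $0\leq s\leq t<T$.
\begin{enumerate}
\item The traces satisfy $u(t)-u(s)=\int_s^tz(\tau)\dd\tau$ a.e.\ on $\Gamma_*$. Here $z$ is a fixed measurable function, with $z(\cdot,x)\in L^1_{\loc}([0,T))$ for a.e.\ $x\in\Gamma_*$.
\item With $\xi=Q(\cdot,\cdot,z)$ and $D(t)=\int_{\Gamma_*}\xi z\dd S\geq0$,
\begin{equation}\label{eq:energy}
E(t)+\int_s^tD(\tau)\dd\tau\leq E(s).
\end{equation}
\item For every $\varphi\in C([0,T);V)\cap C^1([0,T);L^2(\Omega))\cap L^\infty((0,T)\times\Omega)$,
\begin{equation}\label{eq:weak}
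(u_t,\varphi)\Big|_s^t=\int_s^t\Bigl[(u_t,\varphi_t)-(\nabla u,\nabla\varphi)
+\int_\Omega f(u)\varphi\dd x-\int_{\Gamma_*}\xi\varphi\dd S\Bigr]\dd\tau.
\end{equation}
\end{enumerate}
\end{definition}

The last integral is finite, since Assumption~\ref{ass:Q} gives
\begin{equation}\label{eq:xi}
|\xi|\leq\omega_\varepsilon+\varepsilon^{-1}\xi z,\qquad 0<\varepsilon\leq1.
\end{equation}
A weak solution on $[0,T)$ is an interior solution on $(0,T')$ for every $T'<T$. The following result is \cite[Theorem~4]{V02}, in the form given in \cite[Theorems~2 and~3]{FV}. It is used only in Corollary~\ref{cor:model}.

\begin{theorem}[Local theory for the model feedback]\label{thm:local}
Let $\Omega$ be of class $C^{1,1}$, let $\Gamma_0$ have positive surface measure, and assume \eqref{eq:model} and \eqref{eq:lwp}. For $(u_0,u_1)\in V\times L^2(\Omega)$, problem \eqref{eq:P} has a unique maximal solution on an interval $[0,\Tmax)$, in the sense of \cite[Definition~1]{FV}. It has the properties in Definition~\ref{def:weak}, with equality in \eqref{eq:energy}. If $\Tmax<\infty$, then $\|u_t(t)\|_2+\|\nabla u(t)\|_2\to\infty$ as $t\uparrow\Tmax$.
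\end{theorem}

\subsection{Potential well}
For $w\in V$, put
\[
J(w)=\frac12\|\nabla w\|_2^2-\frac1p\|w\|_p^p,\qquad
K(w)=\|\nabla w\|_2^2-\|w\|_p^p,
\]
so that
\begin{equation}\label{eq:JK}
J(w)=\frac1q\|\nabla w\|_2^2+\frac1pK(w).
\end{equation}
Maximizing along rays gives the depth of the well,
\begin{equation}\label{eq:d}
d=\inf_{w\in V\setminus\{0\}}\sup_{\tau\geq0}J(\tau w)
=\frac1q\inf_{w\in V\setminus\{0\}}\Bigl(\frac{\|\nabla w\|_2}{\|w\|_p}\Bigr)^q\geq0.
\end{equation}
It is positive in the setting of Theorem~\ref{thm:local}. The \emph{unstable set} consists of the data with
\begin{equation}\label{eq:unstable}
E(0)<d,\qquad K(u_0)<0.
\end{equation}
By \eqref{eq:JK}, it contains all data with $E(0)<0$.

\subsection{Main results}
For $0<T<\infty$, let $\theta_T$ be the probability density on $(0,T)$ that is proportional to $\min\{t,T-t\}^q$.

\begin{theorem}[Coercivity without boundary conditions]\label{thm:coercive}
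Let $p>2$ and let $\Omega$ be a bounded $C^1$ domain. There are positive constants $c=c(p)$ and $C_0=C_0(p,\Omega)$ such that, for every $T>0$, every interior solution on $(0,T)$ satisfies
\begin{equation}\label{eq:coercive}
c\int_0^T\theta_T(t)\cE(t)\dd t\leq\int_0^T\theta_T(t)E(t)\dd t+C_0(1+T^{-q}).
\end{equation}
\end{theorem}

\begin{corollary}[Passive boundaries]\label{cor:passive}
Let $0<T\leq\infty$, and let $u$ be an interior solution on $(0,T')$ for every $T'<T$. Suppose that $E(t)\leq E_0$ for a.e.\ $t$. Then, with $C=C(p,\Omega)$,
\begin{equation}\label{eq:uloc}
\int_t^{t+1}\cE(s)\dd s\leq C\bigl(1+(E_0)_+\bigr),\qquad 1\leq t<T-2.
\end{equation}
If $E_0<-C_0$, then
\begin{equation}\label{eq:lifespan}
T\leq\Bigl(\frac{C_0}{|E_0|-C_0}\Bigr)^{(p-2)/(2p)}.
\end{equation}
\end{corollary}

The corollary applies to \eqref{eq:P} with $E_0=E(0)$, and its constants do not depend on $Q$. It applies equally when the wave is coupled through the boundary to another system, as long as that system has nonnegative energy and the total energy does not increase.

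\begin{theorem}[Monotone feedback of arbitrary growth]\label{thm:monotone}
Let $p>2$, and let $Q$ be monotone and satisfy Assumption~\ref{ass:Q}. If \eqref{eq:unstable} holds, then \eqref{eq:P} has no weak solution on $[0,\infty)$.
\end{theorem}

\begin{corollary}[The model problem]\label{cor:model}
In the setting of Theorem~\ref{thm:local}, let $m>1$ be arbitrary and let $E(0)<d$. Then $\Tmax<\infty$ if and only if $K(u_0)<0$, and in that case $\|u(t)\|_p\to\infty$ as $t\uparrow\Tmax$. In particular, every solution of negative energy blows up in finite time.
\end{corollary}

Global existence for $K(u_0)\geq0$ is the known half of this dichotomy \cite{V02}. The next two results use the range
\begin{equation}\label{eq:range}
p\text{ satisfies \eqref{eq:lwp}},\qquad\text{and }p\leq6\text{ if }n=2.
\end{equation}

\begin{theorem}[Nonmonotone feedback and uniform lifespan]\label{thm:uniform}
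Suppose that Assumption~\ref{ass:Q} and \eqref{eq:range} hold. For each $h>0$ there is $T_*<\infty$, depending only on $h,p,\Omega,\Gamma_0$ and the family $(\omega_\varepsilon)$, such that every weak solution on $[0,T)$ with $K(u_0)<0$ and $E(0)\leq d-h$ has $T\leq T_*$.
\end{theorem}

\begin{theorem}[Global solutions are bounded]\label{thm:global}
Suppose that Assumption~\ref{ass:Q} and \eqref{eq:range} hold. Every weak solution on $[0,\infty)$ satisfies $E(t)\geq0$ for all $t\geq0$, and
\[
\sup_{t\geq2}\cE(t)\leq\exp\bigl(C(1+E(0))\bigr),\qquad C=C(p,\Omega).
\]
\end{theorem}

Outside the range \eqref{eq:range}, we obtain only the averaged bound \eqref{eq:uloc} for global solutions.

\section{Proofs of the main results}\label{sec3}

For each $\eta\in(0,1)$, Lemma~\ref{lem:collar} provides a field $N\in C_c^\infty(\R^n;\R^n)$, with flow $\phi_s$, and a collar
\[
U=\{\phi_s(y):y\in\partial\Omega,\ 0\leq s<s_0\}\subset\overline\Omega.
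\]
The function $\rho(\phi_s(y))=s$ is $C^1$ on $U$ and satisfies there
\begin{equation}\label{eq:collar}
|N|\leq1,\qquad N\cdot\nabla\rho=1,\qquad|\nabla\rho-N|\leq\eta.
\end{equation}
In particular $|\nabla\rho|\leq2$. We set $\rho=s_0$ on $\Omega\setminus U$, and $\Omega_\delta=\{x\in\Omega:\rho(x)<\delta\}$. It is essential that the constant $\Lambda$ in the next lemma does not depend on $\eta$.

\begin{lemma}[Compression toward the boundary]\label{lem:S}
For each $\varepsilon\in(0,1)$ there is $\Lambda=\Lambda(\varepsilon,p)\geq1$ with the following property. Given a collar as above, there is $\delta_1>0$ such that for $0<\delta\leq\delta_1$ there is a linear operator $S$ on $L^2(\Omega)$ with
\begin{equation}\label{eq:S1}
\|Sv\|_2\leq\varepsilon\|v\|_2,\qquad\|Sv\|_p\leq\varepsilon\|v\|_p.
\end{equation}
Moreover, if $v\in H^1(\Omega)$, then $v-Sv\in H_0^1(\Omega)$ and
\begin{equation}\label{eq:S2}
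\|\nabla Sv\|_2\leq\varepsilon\|\nabla v\|_2
+\Lambda\bigl(\|N\cdot\nabla v\|_{L^2(\Omega_\delta)}+\delta^{-1}\|v\|_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda\geq2$ with $2(2/\lambda)^{1/p}\leq\varepsilon$. Then also $2(2/\lambda)^{1/2}\leq\varepsilon$. Choose $\delta_1<s_0$ such that $D\phi_s$ has operator norm at most $2$ and determinant at least $1/2$ for $0\leq s\leq\delta_1$. Define
\[
\Phi(x)=\phi_{(\lambda-1)\rho(x)}(x),\qquad x\in\overline{\Omega_{\delta/\lambda}}.
\]
Since $\Phi(\phi_s(y))=\phi_{\lambda s}(y)$, this is a $C^1$ diffeomorphism onto $\overline{\Omega_\delta}$ that fixes $\partial\Omega$ pointwise. Let $A$ denote $D\phi_s(x)$ evaluated at $s=(\lambda-1)\rho(x)$. A flow preserves its own vector field, so $AN(x)=N(\Phi(x))$. Therefore
\[
D\Phi=A+(\lambda-1)(N\circ\Phi)\otimes\nabla\rho
=A\bigl(I+(\lambda-1)N\otimes\nabla\rho\bigr).
\]
By \eqref{eq:collar}, $\det D\Phi=\lambda\det A\geq\lambda/2$. For a Lipschitz function $w$ on $\Omega_\delta$, it follows that
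\begin{equation}\label{eq:cv}
\|w\circ\Phi\|_{L^\ell(\Omega_{\delta/\lambda})}\leq(2/\lambda)^{1/\ell}\|w\|_{L^\ell(\Omega_\delta)},\qquad
|\nabla(w\circ\Phi)|\leq2\bigl(|\nabla w|+\lambda|N\cdot\nabla w|\bigr)\circ\Phi.
\end{equation}
The first inequality holds for all measurable $w$.

Given $v$, put $w=(1-\rho/\delta)_+v$. Set $Sv=w\circ\Phi$ in $\Omega_{\delta/\lambda}$ and $Sv=0$ elsewhere. Then \eqref{eq:S1} follows from \eqref{eq:cv}. If $v\in C^1(\overline\Omega)$, then $Sv$ is Lipschitz and equals $v$ on $\partial\Omega$. Furthermore,
\[
\begin{aligned}
\|\nabla Sv\|_2&\leq\varepsilon\bigl(\|\nabla w\|_2+\lambda\|N\cdot\nabla w\|_2\bigr)\\
&\leq\varepsilon\bigl(\|\nabla v\|_2+2\delta^{-1}\|v\|_2\bigr)
+\varepsilon\lambda\bigl(\|N\cdot\nabla v\|_{L^2(\Omega_\delta)}+\delta^{-1}\|v\|_2\bigr).
\end{aligned}
\]
This gives \eqref{eq:S2} with $\Lambda=\lambda+2$. The case $v\in H^1(\Omega)$ follows by density.
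\end{proof}

\begin{lemma}[Virial inequality at scale $\delta$]\label{lem:virial}
There are $c=c(p)>0$ and $\delta_0,C_1>0$, the last two depending only on $p$ and $\Omega$, with the following property. For every interior solution on $I$ and every $\delta\in(0,\delta_0]$, there is a Lipschitz function $Z_\delta$ on $I$ such that, almost everywhere,
\begin{equation}\label{eq:Z}
Z_\delta'\geq-E+2c\,\cE-C_1\delta^{-q},\qquad
|Z_\delta|\leq C_1\delta\,(\cE+\delta^{-q}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=\frac14+\frac1{2p}<\frac12$ and $\sigma=\frac14-\frac1{2p}>0$. Since $\frac12-\kappa=\kappa-\frac1p=\sigma$, we have pointwise
\begin{equation}\label{eq:alg}
\kappa\bigl(u_t^2-|\nabla u|^2+|u|^p\bigr)\geq-e+\sigma\bigl(u_t^2+|\nabla u|^2+|u|^p\bigr).
\end{equation}
Fix, in this order,
\[
\varepsilon=\frac\sigma2,\qquad\Lambda=\Lambda(\varepsilon,p),\qquad
B=\frac{\Lambda^2}{2\sigma},\qquad\eta=\frac\sigma{12B},\qquad c=\frac{\sigma}{12(1+B)}.
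\]
These numbers depend only on $p$. Now fix a collar for this value of $\eta$. Let $\delta\leq\min\{\delta_1,s_0/3\}$, and write
\[
\mathcal N(t)=\int_{\Omega_\delta}|N\cdot\nabla u|^2\dd x.
\]

\emph{Step 1: the compressed multiplier.}
Let $Y_1=\kappa(u_t,u-Su)$. Proposition~\ref{prop:mult}(i), applied with $Lv=v-Sv$, gives
\[
Y_1'=\kappa\int_\Omega\bigl(u_t^2-|\nabla u|^2+|u|^p\bigr)\dd x
-\kappa\Bigl[(u_t,Su_t)-(\nabla u,\nabla Su)+\int_\Omega f(u)Su\dd x\Bigr].
\]
By H\"older's inequality, \eqref{eq:S1}, and \eqref{eq:S2}, the absolute value of the bracket is at most
\[
\varepsilon\cE+\Lambda\|\nabla u\|_2\bigl(\mathcal N^{1/2}+\delta^{-1}\|u\|_2\bigr)
\leq\sigma\cE+2B\bigl(\mathcal N+\delta^{-2}\|u\|_2^2\bigr).
\]
Using \eqref{eq:alg} and $\kappa<1/2$, we obtain
\begin{equation}\label{eq:Y1}
Y_1'\geq-E+\frac\sigma2\cE-B\mathcal N-B\delta^{-2}\|u\|_2^2.
\end{equation}

\emph{Step 2: the normal multiplier.}
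Take a smooth $\chi_0:[0,\infty)\to[0,1]$ with $\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[2,\infty)$, and $|\chi_0'|\leq2$. Define
\[
\chi=\chi_0(\rho/\delta),\qquad\psi=\int_0^\rho\chi_0(s/\delta)\dd s,\qquad X=\psi N.
\]
Then $\chi,\psi\in C^1(\overline\Omega)$, $|\nabla\chi|\leq4/\delta$, $0\leq\psi\leq2\delta$, and $\nabla\psi=\chi\nabla\rho$. Also, $\psi$ vanishes exactly on $\partial\Omega$. Summing over repeated indices and using \eqref{eq:collar}, we find
\[
\diver X=\chi+\psi\diver N
\]
and
\[
\begin{aligned}
\partial_iX_j\,\partial_iu\,\partial_ju
&=\chi(\nabla\rho\cdot\nabla u)(N\cdot\nabla u)+\psi\,\partial_iN_j\,\partial_iu\,\partial_ju\\
&\geq\chi|N\cdot\nabla u|^2-\eta|\nabla u|^2-2\delta\|DN\|_\infty|\nabla u|^2.
\end{aligned}
\]
Insert these in Proposition~\ref{prop:mult}(ii) and discard the term $\int\chi u_t^2\geq0$. With a constant $C_N$ depending only on $N$, this gives
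\begin{equation}\label{eq:layer}
-\frac{\mathrm d}{\mathrm dt}(u_t,X\cdot\nabla u)
\geq-\int_\Omega\chi e\dd x+\mathcal N-(\eta+C_N\delta)\cE.
\end{equation}
We fix $\delta_0\leq\min\{\delta_1,s_0/3\}$ with $C_N\delta_0\leq\eta$, and assume $\delta\leq\delta_0$.

For the remaining part of the energy, apply Proposition~\ref{prop:mult}(i) with $Lv=(1-\chi)v$. By \eqref{eq:alg},
\begin{equation}\label{eq:bulk}
\begin{aligned}
\kappa\frac{\mathrm d}{\mathrm dt}(u_t,(1-\chi)u)
&\geq-\int_\Omega(1-\chi)e\dd x+\kappa\int_\Omega u\,\nabla\chi\cdot\nabla u\dd x\\
&\geq-\int_\Omega(1-\chi)e\dd x-\eta\cE-\eta^{-1}\delta^{-2}\|u\|_2^2.
\end{aligned}
\end{equation}
Let $Y_2=(u_t,\kappa(1-\chi)u-X\cdot\nabla u)$. Adding \eqref{eq:layer} and \eqref{eq:bulk}, we get
\begin{equation}\label{eq:Y2}
Y_2'\geq-E+\mathcal N-3\eta\cE-\eta^{-1}\delta^{-2}\|u\|_2^2.
\end{equation}

\emph{Step 3: cancellation of the normal derivative.}
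Set
\[
Z_\delta=\frac{Y_1+BY_2}{1+B}.
\]
The terms containing $\mathcal N$ in \eqref{eq:Y1} and \eqref{eq:Y2} cancel, and $\sigma/2-3B\eta=\sigma/4$. Hence
\[
Z_\delta'\geq-E+3c\,\cE-(1+\eta^{-1})\delta^{-2}\|u\|_2^2.
\]
Moreover,
\[
|Z_\delta|\leq\|u_t\|_2\bigl(\|u\|_2+2\delta\|\nabla u\|_2\bigr)
\leq2\delta\bigl(\cE+\delta^{-2}\|u\|_2^2\bigr).
\]
Young's inequality with exponents $p/2$ and $p/(p-2)$ gives
\[
(1+\eta^{-1})\delta^{-2}\|u\|_2^2\leq c\|u\|_p^p+C(p)|\Omega|\delta^{-q}.
\]
Both parts of \eqref{eq:Z} follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coercive}}
We apply Lemma~\ref{lem:virial} at a scale that shrinks near the ends of the time interval. Put $\tau(t)=\min\{t,T-t\}$. For $j\in\mathbb Z$, define
\[
I_j=\{t\in(0,T):2^{j-1}<\tau(t)<2^{j+1}\},\qquad
\zeta_j=\tau^q\bigl(1-|\log_2\tau-j|\bigr)_+.
\]
Each $\zeta_j$ is Lipschitz, has compact support in $(0,T)$, and vanishes outside $I_j$. Every $t$ belongs to at most two of the sets $I_j$, and
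\[
\sum_j\zeta_j=\tau^q,\qquad|\zeta_j'|\leq(q+2)\tau^{q-1}\mathbf 1_{I_j}\quad\text{a.e.}
\]
Let $a=c/(4(q+2)C_1)$ and $\delta^{(j)}=\min\{\delta_0,2^ja\}$. On $I_j$ we have
\[
\delta^{(j)}\leq2a\tau,\qquad
\tau^q(\delta^{(j)})^{-q}\leq\delta_0^{-q}\tau^q+(2/a)^q.
\]
Multiply the first inequality in \eqref{eq:Z}, with $\delta=\delta^{(j)}$, by $\zeta_j$ and integrate by parts. The second inequality in \eqref{eq:Z} then yields
\[
\begin{aligned}
2c\int_0^T\zeta_j\cE\dd t
&\leq\int_0^T\zeta_jE\dd t+C_1(\delta^{(j)})^{-q}\int_0^T\zeta_j\dd t
+\int_0^T|\zeta_j'|\,|Z_{\delta^{(j)}}|\dd t\\
&\leq\int_0^T\zeta_jE\dd t+\frac c2\int_{I_j}\tau^q\cE\dd t+C\int_{I_j}(\tau^q+1)\dd t,
\end{aligned}
\]
where $C=C(p,\Omega)$. Since $|E|\leq\cE\in L^\infty(0,T)$, we may sum over $j$ and absorb the middle term. We obtain
\[
c\int_0^T\tau^q\cE\dd t\leq\int_0^T\tau^qE\dd t+2C\int_0^T\tau^q\dd t+2CT.
\]
Division by $\int_0^T\tau^q\dd t=2^{-q}T^{q+1}/(q+1)$ proves \eqref{eq:coercive}.\qed

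\begin{proof}[Proof of Corollary~\ref{cor:passive}]
Apply Theorem~\ref{thm:coercive} on $(t-1,t+2)$. The weight is bounded below on $(t,t+1)$ by a positive constant depending only on $p$, so \eqref{eq:uloc} follows. On $(0,T')$, the theorem gives $0\leq E_0+C_0+C_0(T')^{-q}$. Letting $T'\uparrow T$ proves \eqref{eq:lifespan}.
\end{proof}

\subsection{Blow-up in the unstable set}
We begin with the usual invariance property of the potential well \cite{PS}.

\begin{lemma}[Invariance]\label{lem:well}
Let $u$ be a weak solution on $[0,T)$ with $E(0)\leq d-h$, where $h>0$. If $K(u_0)<0$, then $K(u(t))\leq-ph$ for all $t$. If $K(u_0)\geq0$, then $K(u(t))\geq0$ for all $t$.
\end{lemma}

\begin{proof}
If $K(w)<0$, then $w\neq0$ and $\|w\|_p>\|\nabla w\|_2^{2/p}$. Thus \eqref{eq:d} gives $qd\leq\|\nabla w\|_2^2$, and \eqref{eq:JK} gives $K(w)\leq p(J(w)-d)$. Since $J(u(t))\leq d-h$, the continuous function $K(u(t))$ takes no value in $(-ph,0)$.
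\end{proof}

The next lemma replaces the trace estimates that lead to \eqref{eq:old}.

\begin{lemma}[Cumulative dissipation]\label{lem:cumulative}
Let $u$ be a weak solution on $[0,T)$, and let $0\leq t_0<t_1<T$. For $0<\varepsilon\leq1$,
\begin{equation}\label{eq:L1}
\int_{t_0}^{t_1}\!\int_{\Gamma_*}|\xi|\dd S\dd t
\leq(t_1-t_0)\|\omega_\varepsilon\|_{L^1(\Gamma_1)}+\frac1\varepsilon\int_{t_0}^{t_1}D\dd t.
\end{equation}
If $Q$ is monotone, then also
\begin{equation}\label{eq:cumulative}
\int_{t_0}^{t_1}\!\int_{\Gamma_*}\bigl(\xi(t)(u(t)-u(t_0))\bigr)_+\dd S\dd t
\leq(t_1-t_0)\int_{t_0}^{t_1}D\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:L1} is the integral of \eqref{eq:xi}. Let $g$ be nondecreasing with $g(0)=0$. Then
\[
g(a)b\leq g(a)a+g(b)b,\qquad a,b\in\R.
\]
Indeed, if $ab\leq0$, the left side is nonpositive. If $ab>0$, it is at most $g(a)a$ when $|b|\leq|a|$, and at most $g(b)b$ otherwise. Take $g=Q(x,\cdot)$, $a=z(t,x)$, and $b=z(s,x)$, and integrate over $s\in(t_0,t)$ and $x\in\Gamma_*$. By Definition~\ref{def:weak}(i),
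\[
\int_{\Gamma_*}\bigl(\xi(t)(u(t)-u(t_0))\bigr)_+\dd S
\leq(t-t_0)D(t)+\int_{t_0}^tD(s)\dd s.
\]
The right side is the derivative of $(t-t_0)\int_{t_0}^tD(s)\dd s$, which gives \eqref{eq:cumulative}.
\end{proof}

To produce bounded test functions, we use $\gamma_k(s)=k\tanh(s/k)$, $k>0$. This function has the sign of $s$ and satisfies
\begin{equation}\label{eq:trunc}
0\leq\gamma_k'\leq1,\qquad|\gamma_k(s)|\leq\min\{|s|,k\},\qquad
|s-\gamma_k(s)|\leq k^{-b}|s|^{1+b}\quad(0<b\leq2).
\end{equation}
Composition with $\gamma_k$ preserves $C([0,T);V)\cap C^1([0,T);L^2(\Omega))$. For $w\in V$, dominated convergence gives $\gamma_k(w)\to w$ in $V$ as $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Suppose that $u$ is a weak solution on $[0,\infty)$, and put $h=d-E(0)>0$. By \eqref{eq:uloc}, there is $M>0$ such that
\begin{equation}\label{eq:M}
\int_t^{t+1}\cE(s)\dd s\leq M,\qquad t\geq1.
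\end{equation}
For each integer $j\geq1$, choose $T_j\in[j,j+1]$ with $\cE(T_j)\leq M$. Then $E(T_j)\geq-M$, and \eqref{eq:energy} shows that $\int_0^\infty D\dd t\leq E(0)+M$. Fix $t_0\geq1$ such that
\[
\int_{t_0}^\infty D\dd t\leq h.
\]
Since $\varepsilon$ in \eqref{eq:L1} is arbitrary, we also have
\begin{equation}\label{eq:meanxi}
\lim_{j\to\infty}\frac1{T_j}\int_{t_0}^{T_j}\!\int_{\Gamma_*}|\xi|\dd S\dd t=0.
\end{equation}

Choose $v_0\in V\cap L^\infty(\Omega)$ such that $r=u(t_0)-v_0$ satisfies $(1+M)\|r\|_V\leq h$. As in \cite[Lemma~3.1]{LZ}, consider
\[
v(t)=v_0+u(t)-u(t_0)=u(t)-r.
\]
We use \eqref{eq:weak} on $[t_0,T_j]$, for large $j$, with the bounded approximations
\[
\varphi_k(t)=v_0+\gamma_k\bigl(u(t)-u(t_0)\bigr).
\]
By \eqref{eq:trunc}, we have $(u_t,\partial_t\varphi_k)\geq0$ and
\[
\xi\varphi_k\leq\|v_0\|_\infty|\xi|+\bigl(\xi(u-u(t_0))\bigr)_+\quad\text{on }\Gamma_*.
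\]
Also, $\varphi_k(t)\to v(t)$ in $V$, boundedly on $[t_0,T_j]$. Applying \eqref{eq:cumulative} and letting $k\to\infty$, we find
\[
\begin{aligned}
(u_t,v)\Big|_{t_0}^{T_j}\geq{}&
\int_{t_0}^{T_j}\Bigl[-K(u)+(\nabla u,\nabla r)-\int_\Omega f(u)r\dd x\Bigr]\dd t\\
&-\|v_0\|_\infty\int_{t_0}^{T_j}\!\int_{\Gamma_*}|\xi|\dd S\dd t-(T_j-t_0)h.
\end{aligned}
\]
Both $\|\nabla u\|_2$ and $\|u\|_p^{p-1}$ are at most $1+\cE$. By Lemma~\ref{lem:well}, the bracket is therefore at least $ph-(1+\cE)\|r\|_V$. The left side is bounded in $j$, because $\cE(T_j)\leq M$. Divide by $T_j$ and use \eqref{eq:M} and \eqref{eq:meanxi}. In the limit,
\[
0\geq ph-(1+M)\|r\|_V-h\geq(p-2)h>0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
If $K(u_0)<0$, then $\Tmax<\infty$ by Theorem~\ref{thm:monotone}. Theorem~\ref{thm:local} and the inequality
\begin{equation}\label{eq:quad}
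\|u_t\|_2^2+\|\nabla u\|_2^2\leq2E(0)+\frac2p\|u\|_p^p
\end{equation}
show that $\|u(t)\|_p\to\infty$. If $K(u_0)\geq0$, then Lemma~\ref{lem:well} and \eqref{eq:JK} give $\frac12\|u_t\|_2^2+\frac1q\|\nabla u\|_2^2\leq E(0)$. Hence $\Tmax=\infty$.
\end{proof}

\subsection{Pointwise bounds and nonmonotone feedback}

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
Under \eqref{eq:range}, every weak solution on $[0,T)$ satisfies
\[
\cE(t)\leq\exp\bigl(C(1+E(0)_+)\bigr),\qquad2\leq t<T-1,
\]
where $C=C(p,\Omega)$.
\end{lemma}

\begin{proof}
Put $y=1+E(0)_++\|u\|_p^p$. By \eqref{eq:quad}, we have $\cE+\|u\|_{H^1}^2\leq Cy$. We claim that
\begin{equation}\label{eq:GN}
\|u\|_{2p-2}^{2p-2}\leq Cy^3.
\end{equation}
If $n\geq3$, Sobolev's inequality bounds the left side by $Cy^{p-1}$, and $p\leq4$. If $n=2$, the Gagliardo--Nirenberg inequality bounds it by $C\|u\|_{H^1}^{p-2}\|u\|_p^p\leq Cy^{p/2}$, and $p\leq6$. If $n=1$, then
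\[
\|u\|_\infty^{(p+2)/2}\leq C\|u\|_p^{p/2}\|u\|_{H^1}\leq Cy,
\]
so the left side is at most $\|u\|_\infty^{p-2}\|u\|_p^p\leq Cy^3$. This proves \eqref{eq:GN}.

Since $u\in C([0,T);L^{2p-2}(\Omega))\cap C^1([0,T);L^2(\Omega))$, the function $y$ is $C^1$, and
\[
y'=p\,(f(u),u_t)\leq Cy^2.
\]
For $s\in[t-1,t]$, Gronwall's inequality gives $y(t)\leq y(s)\exp\bigl(C\int_{t-1}^ty\bigr)$. Integrate in $s$ and apply \eqref{eq:uloc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume $T>3$. Let $2<t<T-1$. By Lemma~\ref{lem:pointwise}, $\cE\leq M$ on $[2,t]$, where $M$ depends only on $p$, $\Omega$, and $d$. In particular,
\[
\int_2^tD\dd s\leq E(2)-E(t)\leq M.
\]
By \eqref{eq:lwp}, we can fix $b\in(0,2]$ with $H^1(\Omega)\subset L^{p+b}(\Omega)$. There is then $M_1=M_1(p,\Omega,d)$ such that $\|u\|_{p+b}^{p+b}\leq M_1$ and $\|u_t\|_2\|u\|_2\leq M_1$ on $[2,t]$. Take $\varphi=\gamma_k(u)$ in \eqref{eq:weak}. Using \eqref{eq:trunc}, Lemma~\ref{lem:well}, and \eqref{eq:L1}, we obtain
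\[
\begin{aligned}
2M_1&\geq\int_2^t\bigl(-K(u)-k^{-b}\|u\|_{p+b}^{p+b}\bigr)\dd s
-k\int_2^t\!\int_{\Gamma_*}|\xi|\dd S\dd s\\
&\geq(t-2)\bigl(ph-k^{-b}M_1-k\|\omega_\varepsilon\|_{L^1(\Gamma_1)}\bigr)-\frac{kM}\varepsilon.
\end{aligned}
\]
Choose $k=(2M_1/h)^{1/b}$, and then $\varepsilon$ with $k\|\omega_\varepsilon\|_{L^1(\Gamma_1)}\leq h/2$. The coefficient of $t-2$ is at least $h$. Letting $t\uparrow T-1$, we conclude that
\[
T\leq T_*:=3+\frac1h\Bigl(2M_1+\frac{kM}{\varepsilon}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $E(t_0)<0$ for some $t_0\geq0$. Then $u(t_0+\cdot)$ is a global weak solution with data in the unstable set, for a translated feedback that still satisfies Assumption~\ref{ass:Q}. This contradicts Theorem~\ref{thm:uniform}. Thus $E\geq0$, and the bound follows from Lemma~\ref{lem:pointwise}.
\end{proof}

\subsection{Sharpness}

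\begin{remark}[The lifespan exponent]
Let $u=u(t)$ solve $u''=u^{p-1}$ with $u(0)=A>0$ and $u'(0)=0$. This is an interior solution with constant energy $-|\Omega|A^p/p$. By scaling, its lifespan is a constant multiple of $A^{-(p-2)/2}$. Hence the exponent in \eqref{eq:lifespan} is optimal.
\end{remark}

\begin{remark}[Corners]
Theorem~\ref{thm:coercive} and Corollary~\ref{cor:passive} fail on some convex Lipschitz domains. Let $n=2$ and $b=2/(p-2)$. Near $\vartheta=0$, solve
\[
\Theta''+b^2\Theta+\Theta^{p-1}=0,\qquad\Theta(0)=A,\quad\Theta'(0)=0,
\]
where $A^{p-2}>pb^2/2$. In polar coordinates, $W=r^{-b}\Theta(\vartheta)$ satisfies $-\Delta W=W^{p-1}$. Its energy density is
\[
r^{-2b-2}\Bigl(\frac{b^2\Theta^2+(\Theta')^2}2-\frac{\Theta^p}p\Bigr)\leq-c_1r^{-2b-2},
\qquad|\vartheta|\leq\vartheta_0,
\]
for some $c_1>0$ and $\vartheta_0\in(0,\pi/2)$. On the sector $\{0<r<1,\ |\vartheta|<\vartheta_0\}$, the functions $W(x+\varepsilon e_1)$ are stationary solutions that are smooth up to the boundary. Their energies tend to $-\infty$ as $\varepsilon\downarrow0$, because $r^{-2b-2}$ is not integrable at the vertex.
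\end{remark}

\begin{remark}[Dry friction]
In Theorem~\ref{thm:monotone}, the continuity of the feedback at zero velocity cannot be dropped. Let $\Omega=(-1,1)$ and $\Gamma_0=\emptyset$, and solve $-W''=W^{p-1}$ with $W(0)=A$ and $W'(0)=0$. As $A\downarrow0$, we have $|W'|\leq A^{p-1}$ and $J(W)=-(2/p+o(1))A^p$. For small $A$, the function $W$ is therefore a stationary solution of negative energy for the monotone law $-\partial_\nu u\in\operatorname{Sign}(u_t)$, where $\operatorname{Sign}(0)=[-1,1]$.
\end{remark}

\appendix
\section{Auxiliary results}

\begin{proposition}[Multiplier identities]\label{prop:mult}
Let $u$ be an interior solution on $I$.
\begin{enumerate}
\item Let $L$ be a bounded linear operator on $L^2(\Omega)$ that maps $H^1(\Omega)\cap L^p(\Omega)$ boundedly into $H^1_0(\Omega)\cap L^p(\Omega)$. Then
\[
\frac{\mathrm d}{\mathrm dt}(u_t,Lu)=(u_t,Lu_t)-(\nabla u,\nabla Lu)+\int_\Omega f(u)Lu\dd x.
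\]
\item Let $X=\psi N$, where $N\in C_c^\infty(\R^n;\R^n)$ and $\psi\in C^1(\overline\Omega)$ is positive in $\Omega$ and zero on $\partial\Omega$. Then
\[
-\frac{\mathrm d}{\mathrm dt}(u_t,X\cdot\nabla u)
=\int_\Omega\bigl[(u_t^2-e)\diver X+\partial_iX_j\,\partial_iu\,\partial_ju\bigr]\dd x.
\]
\end{enumerate}
Both identities hold in $\mathcal D'(I)$. Their right sides are bounded, so the two scalar products have Lipschitz representatives.
\end{proposition}

\begin{proof}
(i) Let a superscript $\varepsilon$ denote mollification in time. Then $u^\varepsilon_{tt}-\Delta u^\varepsilon=f(u)^\varepsilon$ on compact subintervals of $I$. Since $C_c^\infty(\Omega)$ is dense in $H_0^1(\Omega)\cap L^p(\Omega)$, we may test this equation with $Lu^\varepsilon(t)$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}(u^\varepsilon_t,Lu^\varepsilon)
=(u^\varepsilon_t,Lu^\varepsilon_t)-(\nabla u^\varepsilon,\nabla Lu^\varepsilon)
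+\int_\Omega f(u)^\varepsilon Lu^\varepsilon\dd x.
\]
The functions $u^\varepsilon$, $u_t^\varepsilon$, and $f(u)^\varepsilon$ converge in $L^2_{\loc}(I)$ with values in $H^1\cap L^p$, $L^2$, and $L^{p/(p-1)}$, respectively. This allows us to pass to the limit.

(ii) Now mollify in both time and space. On compact subsets of $I\times\Omega$,
\[
\partial_t(u_t^\varepsilon\partial_ju^\varepsilon)-\partial_i(\partial_iu^\varepsilon\partial_ju^\varepsilon)
+\tfrac12\partial_j\bigl(|\nabla u^\varepsilon|^2-|u_t^\varepsilon|^2\bigr)=f(u)^\varepsilon\partial_ju^\varepsilon.
\]
The quadratic expressions on the left converge in $L^1_{\loc}$. Locally, $f(u)^\varepsilon\to f(u)$ in $L^1_tL^2_x$ by \eqref{eq:reg}, while $\partial_ju^\varepsilon\to\partial_ju$ weakly-$*$ in $L^\infty_tL^2_x$. The right side thus converges in distributions to $f(u)\partial_ju$. This product is locally integrable, so it equals $\partial_j(|u|^p/p)$ by the chain rule. Hence
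\[
\partial_t(u_t\partial_ju)=\partial_i(\partial_iu\,\partial_ju)+\partial_j(u_t^2-e)
\quad\text{in }\mathcal D'(I\times\Omega).
\]
All the densities here belong to $L^\infty(I;L^1(\Omega))$. By mollifying the field, the identity in (ii) therefore holds for every Lipschitz field with compact support in $\Omega$. Apply it to $X_k=(\psi-1/k)_+N$. We have $X_k\to X$ uniformly, and $DX_k\to DX$ boundedly and pointwise in $\Omega$. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}[An almost normal collar]\label{lem:collar}
Let $\Omega$ be a bounded $C^1$ domain and let $\eta\in(0,1)$. There are $N\in C_c^\infty(\R^n;\R^n)$, with flow $\phi_s$, and $s_0>0$ such that $(y,s)\mapsto\phi_s(y)$ is a $C^1$ diffeomorphism of $\partial\Omega\times[0,s_0)$ onto a relatively open neighborhood $U$ of $\partial\Omega$ in $\overline\Omega$. The function $\rho(\phi_s(y))=s$ satisfies \eqref{eq:collar} on $U$.
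\end{lemma}

\begin{proof}
Extend $-\nu$ to a continuous, compactly supported field of length at most one, and mollify it. This gives $N$ with $|N|\leq1$ everywhere and $|N+\nu|\leq\eta/4$ on $\partial\Omega$. In particular, $1-\eta/4\leq-N\cdot\nu\leq1$ there.

The $C^1$ map $(y,s)\mapsto\phi_s(y)$ is injective on the compact set $\partial\Omega\times\{0\}$, and its differential is invertible on that set. By the inverse function theorem and compactness, it is a diffeomorphism of $\partial\Omega\times(-s_1,s_1)$ onto a neighborhood of $\partial\Omega$, for some $s_1>0$. Each of these flow lines meets $\partial\Omega$ only at $s=0$, where it enters $\Omega$. It therefore lies in $\Omega$ exactly for $s>0$.

Differentiating $\rho(\phi_s(y))=s$ in $s$ gives $N\cdot\nabla\rho=1$. Since $\rho=0$ on $\partial\Omega$, we have $\nabla\rho=\nu/(N\cdot\nu)$ there. Thus $|\nabla\rho+\nu|\leq\eta/3$ and $|\nabla\rho-N|<\eta$ on $\partial\Omega$. By continuity, the last inequality holds on $U$ if $s_0<s_1$ is small enough.
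\end{proof}

\end{document}
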